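# A short proof of the structure theorem for Bagnera–De Franchis manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Catanese's structure theorem for free cyclic quotients of complex tori from a single identity, the derivative of $x^n-1=\prod_{d\mid n}\Phi_d$. The proof, given in §2, takes less than a page and uses no lattice computations, Chinese remainder theorem or resultants. It also gives the exact freeness condition. The condition printed in the original theorem is always sufficient, but we show that it captures all the manifolds if and only if $n$ is squarefree.

## 1. Statement and previous work

Fix $n\ge2$. The letters $d,d'$ always denote positive divisors of $n$. Let $\Phi_d$ be the $d$-th cyclotomic polynomial, and put
$$\Psi_d=(x^n-1)/\Phi_d .$$
If $x$ acts as an endomorphism of a torus $A$ and $P\in\mathbb Z[x]$, we write $A[P]$ for the kernel of $P$ on $A$.

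A *Bagnera–De Franchis manifold with group $\mathbb Z/n$* is a quotient $A/G$, where $A$ is a complex torus and $G=\langle\gamma\rangle$ is a group of biholomorphisms of order $n$ that acts freely and contains no nontrivial translation.

### The data

A **datum** consists of:

* for each $d$, a complex torus $A_d$, possibly zero, with an endomorphism $x$ satisfying $\Phi_d(x)=0$;
* a finite subgroup $K$ of $A'=\prod_d A_d$ such that
$$\text{(A)}\quad xK\subset K,\qquad\qquad \text{(B)}\quad K\cap A_d=0\ \text{ for all } d;$$
* a point $\beta\in A_1$ of order exactly $n$. In particular $A_1\ne0$.

A datum defines
$$A=A'/K,\qquad \gamma(a)=xa+\beta,\qquad G=\langle\gamma\rangle .$$
By (B), each $A_d$ embeds in $A$. Since $x^n=1$ and $\gamma^h(a)=x^ha+h\beta$, the map $\gamma$ has order $n$.

These are the data of [C, Theorem 5.1], where $K$ is called $\Lambda^0$. There each $A_d$ is presented by its lattice $\Lambda_d$, a finitely generated torsion-free $\mathbb Z[x]/(\Phi_d)$-module, together with its $x$-invariant Hodge decomposition $\Lambda_d\otimes\mathbb C=V(d)\oplus\overline{V(d)}$. In that notation, $A_d[\Psi_d]=\Psi_d^{-1}\Lambda_d/\Lambda_d$.

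We consider three further conditions on a datum.

* **(C)** $\ \operatorname{pr}_1(K)\cap\langle\beta\rangle=0$.
* **(C′)** For $0<h<n$, no $k\in K$ has both $k_1=h\beta$ and $k_d=0$ for all $d>1$ dividing $h$.
* **(L)** $\ \operatorname{lcm}\{d: A_d\neq0\}=n$.

Condition (C) is the one printed in [C]. It clearly implies (C′).

**Theorem 1 (structure theorem).**

**(a)** *Conditions (A) and (B) imply*
$$K\subset\prod_d A_d[\Psi_d]\subset A'[n].$$
*In particular, for given $\Lambda_d$ there are only finitely many $K$.*

**(b)** *The group $G$ of a datum acts freely if and only if (C′) holds. In particular it acts freely if (C) holds. It contains no nontrivial translation if and only if (L) holds.*

**(c)** *Every free holomorphic action of $\mathbb Z/n$ on a complex torus comes from a datum, after a change of origin.*

*Hence the Bagnera–De Franchis manifolds with group $\mathbb Z/n$ are exactly the quotients defined by data satisfying (C′) and (L).*

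**Theorem 2.** *If $n$ is squarefree, (C) and (C′) are equivalent. For every other $n$, some Bagnera–De Franchis manifold with group $\mathbb Z/n$ comes from no datum satisfying (C).*

### Relation to the printed theorem

Theorem 5.1 of [C] makes three assertions.

1. *Data satisfying (C) determine a manifold.* This is contained in Theorem 1(b). Condition (L), which is not listed in [C], is what makes the group free of translations.
2. *The group $K$ lies in $\bigoplus_d\Psi_d^{-1}\Lambda_d/\Lambda_d$, and there are finitely many such $K$.* This is Theorem 1(a), which adds the uniform bound $nK=0$.
3. *Every Bagnera–De Franchis manifold comes from such data.* We prove this as printed for squarefree $n$. **For every other $n$ it is false as printed**, by Theorem 2. Theorem 1 proves it for all $n$ with (C′) in place of (C).

### Previous work and what is new

A description with two factors, $(A_1\times A_2)/T$, is given in [BCF, Proposition 5.4] and [C15, Proposition 16], and is used in [D]. It also contains condition (C). The refinement into cyclotomic factors, with the finiteness statement, is due to Catanese [C]. His is the only proof of it that I know. I keep two of his steps: multiplying an element of $K$ by $\Psi_d$, and moving the origin.

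Decomposing a torus by idempotents of the rational group algebra is standard; see [LR] and [BL, §13.6]. The polynomials $e_d$ below represent $n$ times the classical idempotents. A freeness test in terms of norms on the full lattice is also known; see for instance [Y, §7.7]. Belmans, Demleitner and Núñez [BDN] study the subgroup of $G$ that acts trivially on $A_1/\operatorname{pr}_1(K)$ in order to describe Albanese fibres, and they allow it to be nontrivial for cyclic $G$.

The contributions here are the proof in §2, the exact condition (C′) on Catanese's data, and the determination of those $n$ for which (C) is correct. Section 4 compares the two proofs.

We use the following elementary facts about complex tori [BL, §§1.1–1.2].

* A holomorphic map of tori is a homomorphism followed by a translation.
* Images of homomorphisms are tori, and so are quotients by finite subgroups or subtori.
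* An endomorphism with invertible differential is surjective.
* For $m\geq1$, the group $A[m]$ has order $m^{2\dim A}$.

## 2. Proof of Theorem 1

Put
$$e_d=x\,\Phi_d'(x)\,\Psi_d(x)\in\mathbb Z[x].$$
Differentiating $x^n-1=\prod_d\Phi_d$ and multiplying by $x$ gives $\sum_d e_d=nx^n$. Thus
$$\sum_d e_d=n\quad\text{on any torus on which } x^n=1. \tag{1}$$
For $d'\ne d$, the polynomial $\Phi_d$ divides $\Psi_{d'}$. So on a torus $A_d$ killed by $\Phi_d$, identity (1) gives
$$\Psi_{d'}=e_{d'}=0\quad(d'\neq d),\qquad e_d=n. \tag{2}$$
The eigenvalues of the differential of $x$ on such a torus are primitive $d$-th roots of unity. Hence
$$x^h-1\ \text{ is zero on } A_d \text{ if } d\mid h,\text{ and surjective on } A_d \text{ otherwise.} \tag{3}$$

**(a)** Let $k\in K$. The element $\Psi_dk$ lies in $K$ by (A), and equals $\Psi_dk_d\in A_d$ by (2). It therefore vanishes by (B). This is the first inclusion. The second holds because $\Psi_d$ divides $e_d$, which acts as $n$ on $A_d$. Finally, $A'[n]=\bigoplus_d\frac1n\Lambda_d/\Lambda_d$ is finite, so it has finitely many subgroups.

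**(b)** The map $\gamma^h$ fixes the class of $a\in A'$ exactly when
$$(x^h-1)a+h\beta\in K .$$
By (3), as $a$ varies, the left side runs through precisely the tuples $k\in A'$ with $k_1=h\beta$ and $k_d=0$ for all $d>1$ dividing $h$. So freeness is equivalent to (C′).

The map $\gamma^h$ is a translation exactly when $x^h=1$ on every $A_d$. By (3), this means that $h$ is divisible by every $d$ with $A_d\neq0$. This gives (L).

**(c)** Write a generator of the action on $A$ as $\gamma(a)=xa+b$, with $x$ an endomorphism. Then $x^n=1$. The subtorus $A_d:=e_dA$ is $x$-stable and is killed by $\Phi_d$. Put $A'=\prod_dA_d$ and consider
$$\sigma:A'\to A,\quad (a_d)\mapsto\sum_d a_d,\qquad\qquad \varepsilon:A\to A',\quad a\mapsto(e_da)_d .$$
By (1) and (2),
$$\sigma\varepsilon=n,\qquad \varepsilon\sigma=n .$$
So $\sigma$ is surjective and its kernel $K$ is finite, whence $A=A'/K$. Conditions (A) and (B) hold because $\sigma$ commutes with $x$ and is injective on each factor.

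Since $A=\sum_dA_d$, statement (3) with $h=1$ lets us write $b=\beta+(1-x)u$ with $\beta\in A_1$ and $u\in A$. Moving the origin to $u$ turns $\gamma$ into
$$a\mapsto\gamma(a+u)-u=xa+\beta .$$
The orbit of the new origin is $\langle\beta\rangle$. The action is free, so $\beta$ has order $n$. ∎

**Remark (the Hodge decompositions).** As in [C], any modules $\Lambda_d$ can be used, provided the ranks for $d\le2$ are even. For $d\le2$ we have $x=\pm1$, so every complex structure is invariant.

For $d\geq3$, the space $\Lambda_d\otimes\mathbb C$ is a direct sum of eigenspaces $W_\zeta$, where $\zeta$ runs over the primitive $d$-th roots of unity. None of these is real, and $\overline{W_\zeta}=W_{\bar\zeta}$. For each $\zeta$ with $\operatorname{Im}\zeta>0$, choose any splitting $W_\zeta=U_\zeta\oplus U'_\zeta$. Then
$$V(d)=\bigoplus_{\operatorname{Im}\zeta>0}\bigl(U_\zeta\oplus\overline{U'_\zeta}\bigr)$$
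defines an invariant Hodge decomposition, already split into eigenspaces. Every invariant decomposition arises in this way, with $U_\zeta=W_\zeta\cap V(d)$ and $U'_\zeta=W_\zeta\cap\overline{V(d)}$.

## 3. Uniqueness, and the printed condition (C)

The proof of the structure theorem is complete. This section shows how far a manifold determines its datum, and proves Theorem 2.

For a datum, put $B=(x-1)A$. By (3), $B=\sum_{d>1}A_d$. Hence
$$A_1\cap B=\operatorname{pr}_1(K),\qquad A/B\cong A_1/\operatorname{pr}_1(K). \tag{4}$$
The generator $\gamma$ acts on $A/B$ as translation by $\beta$. Let $m$ be the order of this translation. Then $m\mid n$, and by (4),
$$\text{(C) holds}\iff m=n. \tag{5}$$
Since $B=\sum_h(x^h-1)A$, the number $m$ does not depend on the choice of generator or origin. By the following standard lemma, it is an invariant of the Bagnera–De Franchis manifold.

**Lemma 3.** *Let finite groups $G,\tilde G$ act freely, holomorphically and without nontrivial translations on complex tori $A,\tilde A$. Every biholomorphism $A/G\to\tilde A/\tilde G$ lifts to a biholomorphism $A\to\tilde A$ conjugating $G$ to $\tilde G$.*

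*Proof.* Lift the map to a biholomorphism $F$ of the universal covers. It conjugates one deck group to the other. The linear parts of each deck group form a finite group, so they preserve a Hermitian norm. For these norms, $\|dF\|$ is invariant under deck transformations, and is therefore bounded. By Liouville's theorem, $F$ is affine. So $F$ conjugates the translation subgroups of the deck groups, which are the lattices of $A$ and $\tilde A$. ∎

Thus the manifold determines $(A,G)$. Once a generator $\gamma$ is chosen, the tori $A_d=e_dA$ and the group $K=\ker\sigma$ are determined too. Moving the origin changes the translation part of $\gamma$ by an arbitrary element of $B$. So by (4), the point $\beta$ is determined exactly modulo $\operatorname{pr}_1(K)$.

**Proposition 4.** *If the action is free, every prime factor of $n$ divides $m$. Conversely, every divisor $m$ of $n$ with this property occurs for a Bagnera–De Franchis manifold of dimension $n$ with group $\mathbb Z/n$.*

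*Proof.* Write $m\beta=(1-x)a$ with $a\in A$. The set $\{z\in A: mz=a\}$ has $m^{2\dim A}$ elements. It is stable under $\gamma$, because for such $z$
$$m\gamma(z)=xa+m\beta=a .$$
If the action is free, it follows that $n\mid m^{2\dim A}$. This proves the first claim.

For the converse, take an elliptic curve $E$, a point $t\in E$ of order $m$, and a point $s\in E$ with $ns=t$. Let $\Delta:E\to E^n$ be the diagonal, and let $x$ shift the coordinates of $E^n$ cyclically. Put
$$A=E^n/\langle\Delta(t)\rangle,\qquad \gamma(z)=xz+\Delta(s).$$
Then $\gamma^n=1$, and the differential of $\gamma$ has order $n$. So $\langle\gamma\rangle$ has order $n$ and contains no nontrivial translation.

Suppose the action is not free. Then $\gamma^h$ has a fixed point for some $h=n/p$ with $p$ prime. That is,
$$(x^h-1)z+h\Delta(s)=j\Delta(t)$$
for some $z\in E^n$ and $j\in\mathbb Z$. Applying $1+x^h+\dots+x^{(p-1)h}$ gives $\Delta(t)=pj\Delta(t)$. So $m$ divides $pj-1$, which contradicts $p\mid m$.

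Finally, $(x-1)E^n$ is the kernel of the coordinate sum $E^n\to E$. It contains $\Delta(t)$, since $nt=0$. The coordinate sum therefore identifies $A/B$ with $E$. On this curve $\gamma$ acts as translation by $ns=t$, which has order $m$. ∎

**Proof of Theorem 2.** Suppose $n$ is squarefree and (C′) holds. The action is free, so Proposition 4 gives $m=n$. By (5), this is (C).

Suppose $n$ is not squarefree. Take the manifold of Proposition 4 with $m$ equal to the product of the distinct primes dividing $n$. Then $m<n$. By Lemma 3 and (5), this manifold comes from no datum satisfying (C) and (L).

Dropping (L) does not help. Under (C), the group $G$ acts freely on $A/B$. Dividing $A$ and $G$ by the subgroup $G_0\subset G$ of translations presents the same manifold without translations, and $G/G_0$ still acts freely on $(A/B)/G_0$. So the invariant $m$ again equals the order of the group, and Lemma 3 excludes our manifold. ∎

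**A three-dimensional example.** Let $n=4$ and $A_1=A_2=A_4=\mathbb C/\mathbb Z[i]$, and take
$$K=\bigl\langle(\tfrac12,\tfrac12,0)\bigr\rangle,\qquad \gamma(z_1,z_2,z_4)=(z_1+\tfrac14,\,-z_2,\,iz_4).$$
Conditions (A), (B) and (L) hold. The action is free, because $\gamma^2(z)-z=(\tfrac12,0,-2z_4)$ never lies in $K$. But $2\beta=\tfrac12\in\operatorname{pr}_1(K)$, so (C) fails. I recall an order-four example of this kind from the study of Albanese fibres in [BDN, §4], and claim no priority for it.

The discrepancy comes from one sentence in the proof in [C]. It identifies the image of $x^h-1$, for every $0<h<n$, with the sum of all eigenspaces of $x$ for eigenvalues other than $1$. By (3), the factors with $d\mid h$ must be omitted.

## 4. Comparison with the earlier proof

The proof in [C] first describes lattices over $\mathbb Z[x]/(x^n-1)$ and then passes to tori. Its steps are replaced as follows.

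| Step | In [C] | Here |
|---|---|---|
| Decomposition | Split $\mathbb Q[x]/(x^n-1)$ by the Chinese remainder theorem, split $\Lambda\otimes\mathbb Q$, and intersect the summands with $\Lambda$ | $A_d=e_dA$ |
| Gluing | Identify $\Lambda/\bigoplus\Lambda_d$ with a finite subgroup of a product of real tori, then add complex structures | $\sigma\varepsilon=n$ and $\varepsilon\sigma=n$ |
| Finiteness | Use finiteness of the rings $\mathbb Z[x]/(\Phi_d,\Psi_d)$, described through an exact sequence and cyclotomic resultants | $\Psi_d$ divides $e_d$, which is $n$ on $A_d$ |
| Freeness | Solve an equation on the universal cover and project the lattice | Read off coordinates using (3) |

Only the easier parts of the preparatory sections [C, §§1–2] are really needed for the original argument. Even with the rest removed, that argument needs the rational splitting, the lattice gluing and a separate finiteness argument. Here all three follow from identity (1), which also gives the stronger conclusion $nK=0$.
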